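\documentclass[11pt,letterpaper]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\xhdr}[1]{\vspace{2mm}\noindent{\bf #1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Tests}{\mathcal{T}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Top}{Top}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\rlog}{rlog}

\title{\bf Truthful Contextual Bandit Mechanisms\\ and the Cost of Rebidding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study pay-per-click auctions in which the auctioneer must learn, from the clicks on displayed ads, which ads to show to which users. Values per click are private, and the goal is a truthful mechanism with small regret in social welfare over $T$ rounds. Randomized mechanisms are known to recover the $\sqrt{T}$ regret of bandit algorithms in simple stochastic click models. For adversarial clicks, and for general classes of targeting policies, the published bounds are of order $T^{2/3}$.

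We show that the exponent is determined by how often the advertisers bid. If they bid once, there is an exactly truthful randomized mechanism whose regret against \emph{any} class of $N$ policies is $\tilde O(\sqrt{T\log N})$, times a polynomial in the number $k$ of advertisers. Contexts and clicks may be adversarial, and there may be several ad slots. The allocation rule is monotone in every round, for every click realization and every random seed. If the advertisers bid $P$ times, the optimal regret is $\tilde\Theta(\min\{\sqrt{PkT},\,k^{1/3}T^{2/3}\})$ for i.i.d.\ clicks and one slot. The lower bound holds for all randomized mechanisms and needs truthfulness only in expectation.
\end{abstract}

\section{Introduction}

An advertising platform runs an auction and a learning algorithm at the same time. The auction elicits what a click is worth to each advertiser, and the algorithm learns which ads are clicked. The two interact: a bid changes which ads are displayed, hence what is learned, hence which ads are displayed later. A truthful mechanism has to account for this whole chain.

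Babaioff, Sharma and Slivkins~\cite{BSS} and Devanur and Kakade~\cite{DK} isolated the issue in a strategic version of the multi-armed bandit (MAB) problem. There are $k$ agents, each with one ad and a private value per click. In each of $T$ rounds the mechanism displays an ad and sees whether it is clicked. The question of~\cite{BSS} is how the best truthful mechanism compares with the best algorithm in terms of \emph{regret}, the loss in social welfare. They proved that deterministic truthful mechanisms suffer regret $\Omega(T^{2/3})$, under technical conditions, whereas algorithms achieve $O(\sqrt T)$. Babaioff, Kleinberg and Slivkins~\cite{BKS} then showed that randomization restores the rate $\tilde O(\sqrt T)$ if each agent bids once and each ad has a fixed click-through rate (CTR).

Both assumptions are restrictive. CTRs depend on the user and the query, and they drift. A platform therefore wants to compete with the best \emph{policy} for matching ads to users, from a large class and without a statistical model of the clicks. This is the adversarial contextual bandit problem, where algorithm EXP4~\cite{ACFS} has regret $O(\sqrt{kT\log N})$ against $N$ policies. Also, values change, and advertisers revise their bids. We determine the effect of dropping each assumption. The first can be dropped at no cost in the exponent of $T$. Dropping the second brings back the rate $T^{2/3}$, for all randomized mechanisms.

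\xhdr{Discussion.}
Policies create a difficulty that is absent from the basic problem. Truthfulness requires that a higher bid never yields fewer clicks~\cite{Myerson,AT}. When the learner chooses among ads, a higher bid favors an option that helps the bidder in every round. When it chooses among policies, a higher bid favors the policies that earned her clicks in the past. Such a policy may withhold her ad in exactly the future rounds in which it would be clicked. This can happen even with full feedback. With bandit feedback, runs with different bids also see different data.

\subsection{Our contributions}

\xhdr{Bidding once.}
We allow $\ell\ge1$ ad slots, whose click probabilities are scaled by known slot weights. A policy recommends a ranking of ads in each round. An oblivious adversary chooses the recommendations and the quality of each ad in each round. Following~\cite{BSS}, a mechanism is \emph{weakly truthful} if, for every realization of the clicks, truthful bidding is a dominant strategy in expectation over the mechanism's own coins. (Section~\ref{sec:prelims} has the details.) Our allocation rule satisfies the pointwise monotonicity of~\cite{BSS} for each random seed separately.

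\begin{definition}\label{def:pw}
An allocation rule is \emph{pointwise monotone} if, for every random seed, all recommendations, every click realization and every round, an agent who raises her bid receives the same slot or a better one in this round.
\end{definition}

Throughout the paper, $L=k\ln T+\ln N$.

\begin{theorem}\label{thm:main}
Consider $k$ agents, $\ell$ slots and any class of $N$ policies, with adversarial recommendations and ad qualities. There is a pointwise monotone allocation rule with regret
\[
O\bigl(\ell\,k^{3/2}\sqrt{TL}\,\log^3T\bigr).
\]
The same regret is achieved by a weakly truthful mechanism in which a truthful agent never has negative utility.
\end{theorem}

The dependence on $T$ and $N$ is optimal up to a power of $\log T$: for $N\le 2^T$, regret $\Omega(\sqrt{T\log N})$ is unavoidable even with full feedback and no incentives~\cite{CBL}. For one slot and $\log N\ge k$, the bound is within a factor $k\cdot\mathrm{polylog}(T)$ of that of EXP4.

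The open questions in~\cite{BSS} (see also~\cite{Slivkins}) ask whether weakly truthful mechanisms can match bandit algorithms for adversarial clicks, for several slots, and in the richer bandit settings motivated by advertising. Theorem~\ref{thm:main} settles the exponent of $T$ for adversarial clicks, weighted slots and contexts simultaneously.

The theorem has limitations. We do not obtain the optimal dependence on $k$, and the running time is exponential in $k$. The payments come from the reduction in~\cite{BKS} and inherit its high variance.

\xhdr{Bidding repeatedly.}
Now take the simplest click model, with one slot and fixed CTRs. Split the rounds into $P$ equal periods, and let each agent have a new value and submit a new bid in each period. The case $P=1$ is the model of~\cite{BSS}, and $P=T$ is the model of~\cite{DK}. Without incentives, upper confidence bounds on the CTRs give regret $\tilde O(\sqrt{kT})$ for every $P$.

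\begin{theorem}\label{thm:rebid}
Let $2\le k\le T$. With $P$ bidding periods, every randomized mechanism that is truthful in expectation over its coins and the clicks has worst-case regret
\[
\Omega\bigl(\min\{\sqrt{PkT},\;k^{1/3}T^{2/3}\}\bigr).
\]
This bound is tight up to logarithmic factors.
\end{theorem}

Thus a mechanism can do no better than to restart in every period, or to separate exploration from exploitation. The regret is incurred on instances where no value ever changes. The bound holds even if payments may depend on the true CTRs, so its cause differs from the ``informational obstacle'' of~\cite{BSS}, where payments cannot be computed from the observed clicks.

\xhdr{Techniques.}
Ranking ads by bid times forecast CTR is pointwise monotone if the forecast ignores the bids. Training such a forecast on bid-independent exploration gives regret of order $T^{2/3}$ (Proposition~\ref{prop:warmup}). To do better, we let the forecast depend on the bids, so slowly that the direct effect of an agent's bid always prevails.

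The forecast is a sum of corrections at geometrically decreasing scales. Each correction comes from a forecaster in charge of one cell in the space of bid profiles, and it fades out at the walls of this cell. A forecaster at scale $d$ only needs the clicks of ads that are within about $d$ of a tie. Every nearby bid profile can afford to collect these clicks at a rate proportional to $1/d$. We arrange that all profiles which depend on a forecaster give it exactly the same data. To bound regret, we transform each policy step by step into the ranking that we display. Each forecaster guarantees that its own step loses little welfare.

Theorem~\ref{thm:rebid} rests on a structural result: an agent's past bids essentially cannot affect her present expected allocation. The mechanism therefore cannot profit from samples that it collected because she used to bid high.

\subsection{Additional related work}

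\xhdr{MAB mechanisms.}
For adversarial clicks, the best published bound that we know for a weakly truthful mechanism is $\tilde O(k^{1/3}T^{2/3})$, against the best fixed ad~\cite{BSS}. For general policy classes, Xu, Kumar and Abernethy~\cite{XKA} obtain regret of order $T^{2/3}$ with i.i.d.\ contexts, per-round bids and approximate truthfulness. Abhishek, Jain and Gujar~\cite{AJG} give a weakly truthful mechanism with regret of order $\sqrt T$ when CTRs are linear in the context. Gatti et al.~\cite{Gatti} study several slots and obtain regret of order $T^{2/3}$ when the ad qualities are fixed and unknown.

The lower bounds in~\cite{BSS,DK} concern deterministic mechanisms and mixtures of exploration-separated rules. Chen, Feng and Zhao~\cite{CFZ} prove a tradeoff between regret and incentives for mechanisms that freeze their price estimates. For agents with several ads, \cite{BKS13} proves impossibility results that require truthfulness for every click realization. Regret $\tilde O(\sqrt T)$ in revenue is possible with changing bids if agents only consider the current round~\cite{FLZ,ZL}.

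\xhdr{Online learning and other tools.}
Our construction borrows several ideas. Passing many tests by a minimax argument comes from calibration~\cite{FV}. Lemma~\ref{lem:forecaster} is a bandit version of the exponential-weights method of~\cite{LNPR}, and one forecast serves many decision makers as in~\cite{NRRX}. Learning only from rounds designated in advance appears in~\cite{BKS}. Layers of increasing precision appear in~\cite{Auer}, and exploration inversely proportional to a gap in~\cite{AL,FR}. Gluing Lipschitz maps over random partitions is familiar from~\cite{LN}. The map in Lemma~\ref{lem:compress} is the projection onto a permutahedron, as in~\cite{Blondel}. The lower bound uses the convexity of truthful utilities~\cite{Rochet} and the relative entropy technique~\cite{ACFS}.

\subsection{Map of the paper}

Section~\ref{sec:prelims} sets up the model. Section~\ref{sec:forecasters} constructs the forecasters and illustrates them with a simple mechanism. Theorem~\ref{thm:main} is proved in Section~\ref{sec:rule}, and Theorem~\ref{thm:rebid} in Section~\ref{sec:rebid}. Section~\ref{sec:open} lists open questions.

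\section{Definitions and preliminaries}\label{sec:prelims}

There are $k\ge2$ agents, $\ell\le k$ slots and $T\ge3$ rounds. Agent $i$ has a private value $v_i\in[0,1]$ per click and submits a bid $b_i\in[0,1]$ before round $1$. Her utility is the value of her clicks minus her payment, which is charged after round $T$.

A \emph{ranking} $\sigma$ places distinct agents in slots $1,\dots,\ell$. We write $\sigma[m]$ for the set of agents in the first $m$ slots. There is a set $\Pi$ of $N$ \emph{policies}. In round $t$ the mechanism sees the ranking $\pi_t$ recommended by each $\pi\in\Pi$, and displays a ranking $\sigma_t$. Contexts enter only through the recommendations, which do not depend on the bids.

A \emph{click realization} $\rho$ has a bit $\rho_t(i,m)$ that says whether ad $i$ would be clicked in slot $m$ in round $t$. The mechanism observes the bits of the displayed pairs only. The realization is \emph{ordered} if $\rho_t(i,m)$ is non-increasing in $m$, as when users read the page from the top. With one slot, every realization is ordered. A mechanism is \emph{weakly truthful} if, for all recommendations and every ordered realization, bidding $v_i$ maximizes agent $i$'s expected utility whatever the others bid. The expectation is over the mechanism's random seed. It is \emph{universally truthful} if the same holds for each seed.

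We use the following result for payments.

\begin{theorem}[Babaioff, Kleinberg and Slivkins~\cite{BKS}]\label{thm:BKS}
Let $\xi\in(0,1)$. Any allocation rule can be turned into a mechanism that randomly lowers each bid with probability $\xi$, runs the rule once, and computes payments from this run. A truthful agent never has negative utility. For every click realization on which each agent's expected number of clicks under the rule is non-decreasing in her bid, the mechanism is truthful in expectation over its seed, and its expected payments are non-negative.
\end{theorem}

\xhdr{Regret.}
The slots have known weights $1\ge\gamma_1\ge\dots\ge\gamma_\ell>0$. Let $\delta_m=\gamma_m-\gamma_{m+1}$, where $\gamma_{\ell+1}=0$. An adversary fixes in advance the values, the recommendations and the \emph{qualities} $\mu_t\in[0,1]^k$ for all rounds $t$. The tables $\rho_1,\dots,\rho_T$ are independent, and $\E[\rho_t(i,m)]=\gamma_m\mu_{t,i}$. With one slot and $\gamma_1=1$, this includes every fixed click realization. The expected welfare of a ranking in round $t$ is
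\[
W_t(\sigma)=\sum_{m=1}^{\ell}\delta_m\sum_{i\in\sigma[m]}v_i\,\mu_{t,i}\;\in\;[0,\ell].
\]
\emph{Regret} is $\max_{\pi\in\Pi}\E\sum_t\bigl(W_t(\pi_t)-W_t(\sigma_t)\bigr)$ under truthful bids.

\xhdr{Notation.}
For $G\in\R^k$ let $\osc(G)=\max_iG_i-\min_iG_i$; this is a seminorm. Agent $i$ \emph{precedes} agent $i'$ under $G$ if $G_i>G_{i'}$, or if $G_i=G_{i'}$ and $i<i'$. The first $m$ agents in this order form the set $\Top_m(G)$. The $i$-th unit vector is $\mathbf e_i$.

We work with logarithms of bids and qualities, rounded to the grid
$U=\{-c/T:\;c=0,1,\dots,\lceil T\ln T\rceil\}$.
For $x\in[0,1]$ let $\rlog x$ be the least element of $U$ that is at least $\ln x$. It is non-decreasing in $x$, and
\begin{equation}\label{eq:round}
x\le e^{\rlog x}\le x+1/T.
\end{equation}
We apply $\rlog$ to vectors coordinatewise. A rounded bid vector $u\in U^k$ is called a \emph{profile}.

\section{Forecasters}\label{sec:forecasters}

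\subsection{Passing many tests with few clicks}

A forecaster predicts the log-qualities by a vector $z\in U^k$. Each of its \emph{tests} measures the welfare lost when some sets of agents are replaced by others on the strength of this forecast. Formally, an \emph{exchange array} is an array of the form
\begin{equation}\label{eq:array}
y(i,m)=\delta_m\,e^{x_{m,i}}\,\bigl(\one[i\in A_m]-\one[i\in A'_m]\bigr),
\end{equation}
where, for each slot $m$, the sets $A_m$ and $A'_m$ have $m$ agents each and $x_m\in(-\infty,1]^k$. Note that $|y(i,m)|\le3\gamma_m$. We write $|y|$ for the array of absolute values, and $\langle y,\mu\rangle=\sum_{i,m}y(i,m)\,\mu_i$.

A \emph{forecasting problem} has a finite non-empty set $\Tests$ of tests, an allowance $\kappa_\tau$ for each test $\tau$, and parameters $\eps,p\in(0,1]$. Round $t$ proceeds as follows.
\begin{enumerate}
\item The forecaster is shown an exchange array $y_{\tau,t}(z)$ for each $\tau\in\Tests$ and $z\in U^k$. These arrays may depend on everything that has happened so far.
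\item The forecaster chooses $z_t\in U^k$, using fresh randomness.
\item A \emph{probe} is drawn. It equals each pair $(i,m)$ with probability $p$, and with the remaining probability there is no probe. The probe and the table $\rho_t$ are independent of each other and of all earlier choices.
\end{enumerate}

\begin{lemma}\label{lem:forecaster}
Suppose that in every round, for every $\mu\in[0,1]^k$ and every test $\tau$, the array $y=y_{\tau,t}(\rlog\mu)$ satisfies
\begin{equation}\label{eq:pass}
\langle y+\eps|y|,\,\mu\rangle\le\kappa_\tau.
\end{equation}
Then there is a forecaster such that, for every test $\tau$,
\[
\E\sum_{t=1}^T\langle y_{\tau,t}(z_t),\mu_t\rangle\le\kappa_\tau T+\frac{3\ln|\Tests|}{\eps p}.
\]
It reads a bit $\rho_t(i,m)$ only if $(i,m)$ is the probe and some array $y_{\tau,t}(z_t)$ is non-zero at $(i,m)$.
\end{lemma}

\begin{proof}
Let $\eta=\eps p/3$. For $y=y_{\tau,t}(z_t)$, set $\hat Y_{\tau,t}=y(i,m)\rho_t(i,m)/(p\gamma_m)$ if the probe is $(i,m)$, and $\hat Y_{\tau,t}=0$ if there is no probe. Conditional on everything up to step 2, the means of $\hat Y_{\tau,t}$ and $|\hat Y_{\tau,t}|$ are $\langle y,\mu_t\rangle$ and $\langle|y|,\mu_t\rangle$. Also $|\eta\hat Y_{\tau,t}|\le\eps$. Since $e^x\le1+x+\eps|x|$ for $|x|\le\eps\le1$, we have, under the same conditioning,
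\begin{equation}\label{eq:mgf}
\E\bigl[e^{\eta\hat Y_{\tau,t}}\bigr]\le1+\eta\,\langle y+\eps|y|,\mu_t\rangle.
\end{equation}

In round $t$, give test $\tau$ the weight $\alpha_\tau=\exp\bigl(\eta\sum_{t'<t}\hat Y_{\tau,t'}-\eta\kappa_\tau t\bigr)$, and consider
\[
g(z,\mu)=\sum_{\tau}\alpha_\tau\Bigl(\bigl\langle y_{\tau,t}(z)+\eps|y_{\tau,t}(z)|,\,\mu\bigr\rangle-\kappa_\tau\Bigr).
\]
This function is affine in $\mu$, and $\min_zg(z,\mu)\le0$ for each $\mu$ by~\eqref{eq:pass}. By the minimax theorem, some distribution over $z$ has $\E_z\,g(z,\mu)\le0$ for all $\mu\in[0,1]^k$. The forecaster selects such a distribution by a fixed rule and draws $z_t$ from it.

Let $\Phi_t=\sum_\tau\exp\bigl(\eta\sum_{t'\le t}(\hat Y_{\tau,t'}-\kappa_\tau)\bigr)=\sum_\tau\alpha_\tau e^{\eta\hat Y_{\tau,t}}$. By~\eqref{eq:mgf} and the choice of the distribution, its mean conditional on everything up to step 1 is at most
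$\sum_\tau\alpha_\tau(1+\eta\kappa_\tau)\le\sum_\tau\alpha_\tau e^{\eta\kappa_\tau}=\Phi_{t-1}$.
Hence $\E[\Phi_T]\le|\Tests|$. Jensen's inequality gives $\E\sum_t(\hat Y_{\tau,t}-\kappa_\tau)\le\ln|\Tests|/\eta$ for each $\tau$, as required.
\end{proof}

Condition~\eqref{eq:pass} holds if every replacement is an improvement according to the forecast. If the improvements have a margin, the allowance is negligible.

\begin{claim}\label{cl:pairs}
Let $y$ be as in~\eqref{eq:array}, let $z=\rlog\mu$, and let $h\ge0$. Suppose that for each $m$ there is a perfect matching between $A'_m\setminus A_m$ and $A_m\setminus A'_m$ in which every entering agent $i$ and her partner $i'$ satisfy $(x_m+z)_i-(x_m+z)_{i'}\ge h$. Then
\[
\langle y+\eps|y|,\mu\rangle\le3\ell/T+6\ell\eps.
\]
If $\eps\le\tanh(h/2)$, the term $6\ell\eps$ can be omitted.
\end{claim}

\begin{proof}
Let $G=x_m+z$. By~\eqref{eq:round}, a matched pair contributes at most
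\[
\delta_m\bigl((1+\eps)e^{G_{i'}}-(1-\eps)e^{G_i}\bigr)+3\delta_m/T.
\]
The first term is at most $2\eps e^{G_{i'}}\delta_m\le6\eps\delta_m$. If $\eps\le\tanh(h/2)$ then $1+\eps\le(1-\eps)e^h$, and the first term is non-positive. There are at most $m$ pairs for slot $m$, and $\sum_mm\,\delta_m=\sum_m\gamma_m\le\ell$.
\end{proof}

\subsection{A mechanism with one forecaster}

We first show what a single, bid-independent forecaster achieves.

\begin{proposition}\label{prop:warmup}
For one slot and any class of $N$ policies, there is a universally truthful mechanism with regret $O((kL)^{1/3}T^{2/3})$.
\end{proposition}

\begin{proof}
We may assume that $\eps=(kL/T)^{1/3}\le1$. The tests are all pairs $(u,\pi)\in U^k\times\Pi$. The array of such a test has $x_1=u$, $A_1=\pi_t[1]$ and $A_1'=\Top_1(u+z)$. By Claim~\ref{cl:pairs}, condition~\eqref{eq:pass} holds with $\kappa_\tau=3/T+6\eps$. In each round, with probability $\eps$, display a uniformly random ad free of charge and use it as the probe; thus $p=\eps/k$. Otherwise display $\Top_1(\rlog b+z_t)$, and for a click charge the winner the infimum of her bids that would win this round.

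The forecasts do not depend on the bids. So for each seed and realization, every round is a separate truthful auction. By Lemma~\ref{lem:forecaster} and~\eqref{eq:round}, the regret is $O(\eps T+kL/\eps^2)$.
\end{proof}

\section{A pointwise monotone rule (Theorem~\ref{thm:main})}\label{sec:rule}

Assume that $L\le T$, since otherwise any fixed ranking meets the bound. Let
\[
J=\Bigl\lceil\log_2\bigl(\sqrt{kT/L}\,\ln^2T\bigr)\Bigr\rceil,\qquad n=\lceil\log_2(JT)\rceil,\qquad S=Jn.
\]
Both $J$ and $n$ are positive and $O(\log T)$. For $j=0,\dots,J$ define
\[
d_j=2^{1-j}(\ln T+2),\qquad\Lambda_j=16Sk^2d_j,\qquad w_j=6n\Lambda_j,\qquad q_j=\frac{2^j}{2^{J+1}-1}.
\]
At \emph{level} $j$, these will be the scale of a correction, the side of a cell, the width of exploration and the probability of exploration. Corrections are made in \emph{stages} $s=1,\dots,S$, and stage $s$ has level $\lceil s/n\rceil$.

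We first define the rule as if the forecasters could read any bit of $\rho$. Then the forecasters make no reference to the submitted bids. In Section~\ref{sec:observed} we show that the rule can be executed with the observed clicks alone.

\subsection{The allocation rule}

\xhdr{Cells.}
For each stage $s$, of level $j$, partition $\R^k$ into half-open cubes of side $\Lambda_j$, using a grid with an independent uniformly random shift. Call the cubes \emph{cells}. Each cell that meets $U^k$ has its own forecaster, which is specified in Section~\ref{sec:tests}. Let $D_s(u)$ be the $\ell_\infty$ distance from $u$ to the nearest wall of a cell, and let
\[
\phi_s(u)=\min\{1,\;4kD_s(u)/\Lambda_j\}.
\]
A profile $u$ is \emph{good} if every level $1,\dots,J$ has a stage with $\phi_s(u)=1$. For fixed $u$ and $s$, we have $\Pr[\phi_s(u)=1]=(1-\frac1{2k})^k\ge\frac12$. Therefore
\begin{equation}\label{eq:good}
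\Pr[u\text{ is not good}]\le J2^{-n}\le1/T.
\end{equation}

\xhdr{Indices.}
A stage moves the current estimate toward the forecast of its cell, by a bounded amount. The move should make progress on the difference between every two coordinates. Clipping the coordinates separately does not achieve this, so we use the following map.

\begin{lemma}\label{lem:compress}
For each $d>0$ there is a map $\Delta=\Delta^d:\R^k\to\R^k$ such that:
\begin{itemize}
\item[(a)] $\osc(\Delta(r))\le2kd$ for all $r$;
\item[(b)] if $r_i\ge r_{i'}$, then $\min\{r_i-r_{i'},\,2d\}\le\Delta_i(r)-\Delta_{i'}(r)\le r_i-r_{i'}$;
\item[(c)] the map $r\mapsto r-\Delta(r)$ is $1$-Lipschitz with respect to $\osc$.
\end{itemize}
\end{lemma}

The proof is in Appendix~\ref{app:compress}. For each round $t$ and profile $u$, set $f^0_t(u)=0$ and
\begin{equation}\label{eq:update}
f^s_t(u)=f^{s-1}_t(u)+\phi_s(u)\,\Delta^{d_j}\bigl(z-f^{s-1}_t(u)\bigr).
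\end{equation}
Here $j$ is the level of stage $s$, and $z$ is the round-$t$ forecast of the stage-$s$ cell that contains $u$. The \emph{index vector} after stage $s$ is $F^s_t(u)=u+f^s_t(u)$.

\xhdr{Plans.}
A \emph{plan} is a triple $\omega=(j,a,m)$ of a level $j\in\{0,\dots,J\}$, an agent $a$ and a slot $m$. It pushes agent $a$ toward slot $m$, by changing her index by at most $w_j$. Formally, let $\beta^\omega_{m'}=-w_j\mathbf e_a$ for slots $m'<m$, and $\beta^\omega_{m'}=w_j\mathbf e_a$ for slots $m'\ge m$. Define the ranking $\sigma^\omega_t(u)$ by
\begin{equation}\label{eq:plan}
\sigma^\omega_t(u)[m']=\Top_{m'}\bigl(F^{jn}_t(u)+\beta^\omega_{m'}\bigr),\qquad m'=1,\dots,\ell.
\end{equation}
These sets are nested, so they do define a ranking. Only the step from $m-1$ to $m$ needs checking. The set for $m$ contains the first $m-1$ agents other than $a$, and it contains $a$ if the set for $m-1$ does.

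\xhdr{The rule.}
Let $u=\rlog b$. In round $t$, after all forecasts are made, draw an independent plan $\omega_t=(j_t,a_t,m_t)$, where each triple $(j,a,m)$ has probability $q_j/(k\ell)$. Display $\sigma^{\omega_t}_t(u)$. The random seed consists of the grid shifts, the plans, and separate coins for each forecaster in each round.

\subsection{Monotonicity}

\begin{lemma}\label{lem:lip}
For all $s,t$ and all profiles $u,u'$, we have $\osc\bigl(f^s_t(u)-f^s_t(u')\bigr)\le\frac{s}{2S}\|u-u'\|_\infty$, whatever the forecasts are.
\end{lemma}

\begin{proof}
Use induction on $s$. Let $j$ be the level of $s$, and let $c=4k\|u-u'\|_\infty/\Lambda_j$. Since $2kd_j\,c=\|u-u'\|_\infty/(2S)$, it suffices to show that stage $s$ increases the left-hand side by at most $2kd_j\,c$.

If $u$ and $u'$ lie in different cells, the segment between them meets a wall. Then $\phi_s(u)+\phi_s(u')\le c$, and we apply Lemma~\ref{lem:compress}(a). If they lie in the same cell, they use the same forecast $z$. For fixed $\phi\in[0,1]$ and $r=z-f$ we have
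\[
f+\phi\,\Delta(z-f)=(1-\phi)f+\phi\bigl(z-(r-\Delta(r))\bigr),
\]
which is $1$-Lipschitz in $f$ by Lemma~\ref{lem:compress}(c). Changing $\phi$ from $\phi_s(u)$ to $\phi_s(u')$ adds at most $2kd_j\,c$, because $|\phi_s(u)-\phi_s(u')|\le c$.
\end{proof}

\begin{lemma}\label{lem:monotone}
The allocation rule is pointwise monotone.
\end{lemma}

\begin{proof}
Fix the seed, the recommendations and $\rho$. This fixes the plans and the functions $f^s_t(\cdot)$. If agent $i$ raises her bid, then $u_i$ increases by some $x\ge0$. By Lemma~\ref{lem:lip}, the difference between her index and that of any other agent increases by at least $x/2$. So she remains in each set~\eqref{eq:plan} that contained her.
\end{proof}

\subsection{The tests}\label{sec:tests}

The tests will follow each policy through the stages, and modify it just enough to keep it roughly consistent with the current indices.

\xhdr{Stable sets.}
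Fix $G\in\R^k$. For $h>0$, agent $i$ \emph{$h$-beats} agent $i'$ if $G_i-G_{i'}>h$. She \emph{$0$-beats} $i'$ if she precedes $i'$. A set $A$ is \emph{$h$-stable} if no agent outside $A$ $h$-beats an agent in $A$. The only $0$-stable set of size $m$ is $\Top_m(G)$.

Define $\Fix(A,G,h)$ as follows. List the agents outside $A$ from first to last as $o_1,o_2,\dots$, and those in $A$ from last to first as $i_1,i_2,\dots$. Let $c$ be the largest number such that $o_c$ $h$-beats $i_c$, or $c=0$ if there is none. Exchange the pairs $(o_1,i_1),\dots,(o_c,i_c)$. In each exchanged pair, the entering agent $h$-beats her partner. The resulting set is $h$-stable. Indeed, two agents that did not move cannot violate stability, by the maximality of $c$. In any other pair of an insider and an outsider, the insider precedes the outsider.

\xhdr{Surrogates.}
A \emph{test} is a triple $\tau=(u,\pi,\omega)$ of a good profile, a policy, and a plan whose level $j^*$ satisfies $w_{j^*}\le1$. (Then $j^*\ge1$.) The test takes part in stages $1,\dots,j^*n$.

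Its \emph{tolerances} start from $h_0=d_1$. Suppose $s$ is the first stage of level $j$ with $\phi_s(u)=1$. Then $h_s=d_{j+1}$ if $j<j^*$, and $h_s=0$ if $j=j^*$. In all other stages $h_s=h_{s-1}$. Since $u$ is good, for every stage $s$ of level $j\le j^*$ we have
\begin{equation}\label{eq:tol}
h_s\le h_{s-1}\le d_j,\qquad h_s\ge d_j/2\ \text{ if }j<j^*,\qquad\text{and}\qquad h_{j^*n}=0.
\end{equation}
The \emph{surrogates} of the test in round $t$ are the sets
\[
A^0_m=\pi_t[m],\qquad A^s_m=\Fix\bigl(A^{s-1}_m,\;F^s_t(u)+\beta^\omega_m,\;h_s\bigr),\qquad m=1,\dots,\ell.
\]
Each $A^s_m$ is $h_s$-stable under $F^s_t(u)+\beta^\omega_m$. For $s=0$ this holds because $\osc(u+\beta^\omega_m)\le\ln T+2=d_1$. In particular, the surrogates start at the policy's ranking and end at the plan's ranking:
\begin{equation}\label{eq:end}
A^{j^*n}_m=\sigma^\omega_t(u)[m].
\end{equation}

The next lemma is the key to the regret bound. It says that the forecast of a stage justifies every exchange made in this stage. This is true even near a wall, where only a part of the correction is applied.

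\begin{lemma}\label{lem:exchange}
Let $z$ be the forecast used in~\eqref{eq:update} at stage $s$. If agent $i$ replaces agent $i'$ when $A^s_m$ is formed, then
\[
(u+\beta^\omega_m+z)_i-(u+\beta^\omega_m+z)_{i'}\ge h_s.
\]
\end{lemma}

\begin{proof}
Write $[X]=X_i-X_{i'}$ for a vector $X$. Let $j$ be the level of $s$, and let
\[
G=F^{s-1}_t(u)+\beta^\omega_m,\qquad r=z-f^{s-1}_t(u),\qquad G'=G+\phi_s(u)\,\Delta^{d_j}(r).
\]
Then $G+r=u+\beta^\omega_m+z$. Agent $i$ $h_s$-beats $i'$ under $G'$, so $[G']\ge h_s\ge0$. It suffices to show that $[G']\le[G+r]$.

If $[r]\ge0$, this follows from Lemma~\ref{lem:compress}(b). Suppose $[r]<0$. Then Lemma~\ref{lem:compress}(b) gives $[\Delta^{d_j}(r)]\le\max\{[r],-2d_j\}<0$. Hence $[G']\le[G]$, and $i$ $h_s$-beats $i'$ under $G$ as well. But $A^{s-1}_m$ is $h_{s-1}$-stable under $G$. So $h_s\ne h_{s-1}$, which implies $\phi_s(u)=1$. Therefore
\[
[G']\le\max\{[G+r],\;[G]-2d_j\}.
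\]
By stability $[G]\le h_{s-1}\le d_j$, so the second term is negative. As $[G']\ge0$, we obtain $[G']\le[G+r]$.
\end{proof}

\xhdr{The forecasters.}
Consider a cell $B$ of stage $s$ and level $j$. Its forecaster is the one from Lemma~\ref{lem:forecaster}, for the following problem.
\begin{itemize}
\item The tests are all $\tau=(u,\pi,\omega)$ with $u\in B$ and $j^*\ge j$. There are at most $|U|^kNJk\ell=e^{O(L)}$ of them. If there are none, the forecast is always $0$.
\item The array $y_{\tau,t}(z)$ has $x_m=u+\beta^\omega_m$ and $A_m=A^{s-1}_m$. The set $A'_m$ is the surrogate $A^s_m$ that results from the forecast $z$. Within a round the forecasters act in the order of stages, so these arrays are available when needed.
\item The probe is $(a_t,m_t)$ if $j_t=j-1$, and otherwise there is no probe. Thus $p=p_j:=q_{j-1}/(k\ell)$.
\item The remaining parameters are $\eps=\eps_j:=\tanh(d_j/4)$ and $\kappa_\tau=3\ell/T+6\ell\eps_j\one[j^*=j]$.
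\end{itemize}
Condition~\eqref{eq:pass} follows from Lemma~\ref{lem:exchange}, Claim~\ref{cl:pairs} and~\eqref{eq:tol}. This completes the definition of the rule.

\subsection{The observed clicks suffice}\label{sec:observed}

\begin{lemma}\label{lem:observed}
For every bid vector, seed and click realization, the rule can be executed online using only the bits of the displayed pairs.
\end{lemma}

\begin{proof}
Let $u=\rlog b$. Let $R_s$ be the sum of the cell sides of stages $s,\dots,S$. If $s$ has level $j$, then $R_s\le2n\Lambda_j$. Call a stage-$s$ cell \emph{relevant} if all its points are within $\ell_\infty$ distance $R_s$ of $u$. We run the forecasters of the relevant cells only.

Every cell that contains $u$ is relevant. Moreover, if a cell of an earlier stage meets a relevant cell, then it is relevant too, by the triangle inequality. So the relevant forecasts determine the displayed ranking and all arrays shown to the relevant forecasters. By induction on rounds, it remains to show that each bit read by a relevant forecaster is observed.

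Suppose a relevant forecaster of stage $s$ and level $j$ reads $\rho_t(a,m)$. Then $\omega_t=(j-1,a,m)$. Also, for one of its tests $(u',\pi,\omega)$, agent $a$ lies in exactly one of the surrogates $A^{s-1}_m$ and $A^s_m$. Let $H=F^{(j-1)n}_t(u)$ be the index vector used in the displayed ranking. For $s'\in\{s-1,s\}$,
\[
\osc\bigl(F^{s'}_t(u')+\beta^\omega_m-H\bigr)\le w_j+2knd_j+5n\Lambda_j<2w_j-d_j.
\]
The first term bounds $\beta^\omega_m$, since $\omega$ has level at least $j$. The second bounds the corrections of level $j$, by Lemma~\ref{lem:compress}(a). The third bounds the effect of replacing $u$ by $u'$ in $F^{(j-1)n}_t$, which is at most $\frac52\|u-u'\|_\infty$ by Lemma~\ref{lem:lip}.

Under $F^{s'}_t(u')+\beta^\omega_m$, no outsider of $A^{s'}_m$ exceeds an insider by more than $d_j$. Hence, for both surrogates,
\[
H_i-H_{i'}<2w_j=w_{j-1}\qquad\text{for every outsider $i$ and insider $i'$.}
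\]
Apply this to the surrogate that contains $a$. Under $H+w_{j-1}\mathbf e_a$, agent $a$ precedes its $k-m$ outsiders, so by~\eqref{eq:plan} she is in the first $m$ slots. Now apply it to the other surrogate. Under $H-w_{j-1}\mathbf e_a$, its $m$ members precede $a$, so she is not in the first $m-1$ slots. Thus $a$ is displayed in slot $m$.
\end{proof}

\subsection{Regret}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:monotone} and~\ref{lem:observed}, we have a pointwise monotone rule that uses only observed clicks. Let $u=\rlog v$ and fix a policy $\pi$. By~\eqref{eq:good}, the event that $u$ is not good contributes at most $\ell$ to the regret. Condition on grid shifts for which $u$ is good. The plan $\omega_t$ is independent of the indices of round $t$. So the regret against $\pi$ is the average, over the distribution of plans $\omega$, of
\[
\mathrm{Reg}(\omega)=\E\sum_t\bigl(W_t(\pi_t)-W_t(\sigma^\omega_t(u))\bigr).
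\]

Consider a plan $\omega$ whose level $j^*$ has $w_{j^*}\le1$, and the test $\tau=(u,\pi,\omega)$. For its surrogates in round $t$, let
\[
V^s_t=\sum_m\delta_m\sum_{i\in A^s_m}e^{u_i+\beta^\omega_{m,i}}\,\mu_{t,i}.
\]
The difference $V^{s-1}_t-V^s_t$ equals $\langle y_{\tau,t}(z_t),\mu_t\rangle$ for the forecaster of the stage-$s$ cell that contains $u$. Summing Lemma~\ref{lem:forecaster} over the stages gives
\[
\E\sum_t\bigl(V^0_t-V^{j^*n}_t\bigr)\le3\ell S+6\ell n\eps_{j^*}T+Z,
\qquad\text{where}\quad Z=O(nL)\sum_{j=1}^J\frac1{\eps_jp_j}.
\]
The shifts $\beta^\omega_m$ change the weight of a single agent, by at most $2w_{j^*}$, and $\sum_m\delta_m\le1$. Therefore, by~\eqref{eq:round} and~\eqref{eq:end}, the numbers $V^0_t$ and $V^{j^*n}_t$ are within $2w_{j^*}+\ell/T$ of $W_t(\pi_t)$ and $W_t(\sigma^\omega_t(u))$, respectively. Since $6\ell n\eps_{j^*}\le w_{j^*}$, we obtain
\[
\mathrm{Reg}(\omega)\le5w_{j^*}T+5\ell S+Z.
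\]

Now average over the plans. We have $q_jw_j\le w_J$ for every $j$. In particular, the plans with $w_j>1$ have total probability at most $2w_J$, and for them we use $\mathrm{Reg}(\omega)\le\ell T$. So the regret of the rule is at most
\begin{equation}\label{eq:total}
\bigl(5(J+1)+2\ell\bigr)\,w_JT+6\ell S+Z.
\end{equation}
Here $w_J=O(k^2\,2^{-J}\log^4T)$. Further, $1/\eps_j\le1+4/d_j$ and $1/p_j\le k\ell\,2^{J-j+2}$. Since $J=O(d_0)$, it follows that $Z=O(k\ell\,2^JL\log T)$. With $2^J=\Theta(\sqrt{kT/L}\,\log^2T)$, the bound~\eqref{eq:total} is $O(\ell k^{3/2}\sqrt{TL}\,\log^3T)$.

Finally, on an ordered realization, pointwise monotonicity implies that each agent's number of clicks is non-decreasing in her bid. Apply Theorem~\ref{thm:BKS} with $\xi=T^{-1/2}$. Some bid is changed with probability at most $k\xi$, which adds at most $k\ell\sqrt T$ to the regret.
\end{proof}

\section{Regret under rebidding (Theorem~\ref{thm:rebid})}\label{sec:rebid}

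In this section there is one slot, which the mechanism may leave empty. Each impression of ad $i$ is clicked independently with an unknown probability $\mu_i$. The rounds form $P$ periods of $T/P$ rounds each. Agent $i$ has value $v_{i,p}\in[0,1]$ per click in period $p$, and submits her bid for this period when it begins. Regret is measured against the allocation that displays an ad with the largest $v_{i,p}\,\mu_i$ throughout period $p$.

A mechanism is \emph{truthful in expectation} if the following holds for every $\mu$, every agent, every sequence of her values, and all fixed bid sequences of the others: no fixed bid sequence gives her a higher expected utility than the truthful one. The expectation is over the clicks and the seed. As in~\cite{BSS,DK}, there is no prior on values. We place no restriction on how payments are computed.

\subsection{Past bids do not matter}

Fix $\mu$, an agent, and the bids of the others. Let $C_p(b)$ be her expected number of clicks in period $p$ when her bid sequence is $b\in[0,1]^P$. It depends only on $b_1,\dots,b_p$.

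\begin{lemma}\label{lem:past}
Suppose the mechanism is truthful in expectation. If $b_p<b'_p$, then $C_p(b)\le C_p(b')$, regardless of the other coordinates of $b$ and $b'$.
\end{lemma}

\begin{proof}
Let $\mathcal U(v)$ be the agent's expected utility when her values are $v$ and she bids truthfully. Truthfulness says that
\[
\mathcal U(v')\ge\mathcal U(v)+\textstyle\sum_{p'}(v'_{p'}-v_{p'})\,C_{p'}(v)\qquad\text{for all $v,v'$.}
\]
So $\mathcal U$ is convex and Lipschitz, and $C(v)$ is a subgradient at $v$. For a prefix $x\in[0,1]^{p-1}$, let $g_x(c)=\mathcal U(x,c,0,\dots,0)$. Integrating along a segment,
\[
g_x(c)-g_0(c)=\int_0^1\sum_{p'<p}x_{p'}\,C_{p'}(\lambda x,c,0,\dots,0)\,d\lambda.
\]
The right-hand side does not depend on $c$, because the clicks before period $p$ cannot depend on the bid for period $p$. Thus all functions $g_x$ have the same subgradients. It follows that $C_p(b)$ and $C_p(b')$ are subgradients of the convex function $g_0$ at $b_p$ and $b'_p$, respectively. Hence $C_p(b)\le C_p(b')$.
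\end{proof}

If the agent's CTR is positive, the lemma also holds for her expected number of impressions, which is proportional to $C_p$.

\subsection{The lower bound}

Let $R$ be the worst-case regret over the instances in which all values are constant over time. Let $\mu^0=(\frac12,\dots,\frac12)$. For a set $H$ of agents, consider the constant bids that equal $1$ on $H$ and $\frac12$ elsewhere. Let $n_i(H)$ be the expected number of impressions of agent $i$ under these bids and $\mu^0$.

Choose $H$ uniformly among the sets of size $\lceil k/2\rceil$, and then choose $i\notin H$ uniformly. An impression of an agent outside $H$ loses $\frac14$ in expected welfare. Also, given $H\cup\{i\}$, agent $i$ is uniform in this set. Therefore
\begin{equation}\label{eq:counts}
\E[n_i(H)]\le\frac{4R}{\lfloor k/2\rfloor}\le\frac{12R}k,
\qquad
\E[n_i(H\cup\{i\})]\le\frac T{\lceil k/2\rceil+1}\le\min\Bigl\{\frac T2,\frac{2T}k\Bigr\}.
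\end{equation}
Let $X=\frac{12R}k+\frac{2T}{kP}$ and $\eps=\frac14\min\{1,(2X)^{-1/2}\}$.

Fix $H$ and $i$, and keep the bids of the other agents as above. Let $\mu^+$ be obtained from $\mu^0$ by raising the CTR of agent $i$ to $\frac12+\eps$. For each period $p$, consider the \emph{hybrid} sequence in which agent $i$ bids $\frac12$ before period $p$ and $1-\eps/4$ from then on. Let $a_p$ and $a_p^+$ be her expected numbers of impressions in period $p$ with this sequence, under $\mu^0$ and $\mu^+$ respectively. We make three comparisons.

First, compare the hybrids with the constant bid $1$, under $\mu^0$. Lemma~\ref{lem:past} gives
\begin{equation}\label{eq:c1}
\textstyle\sum_pa_p\le n_i(H\cup\{i\}).
\end{equation}

Second, compare $\mu^0$ with $\mu^+$ for the hybrid of period $p$. Under $\mu^0$, agent $i$ has at most $n_i(H)+a_p$ impressions in expectation by the end of period $p$. For $\eps\le\frac14$, the relative entropy between coins with means $\frac12$ and $\frac12+\eps$ is $-\frac12\ln(1-4\eps^2)\le4\eps^2$. By the chain rule, the relative entropy between the two distributions of the history up to the end of period $p$ is at most $4\eps^2(n_i(H)+a_p)$. Pinsker's inequality yields
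\begin{equation}\label{eq:c2}
a^+_p\le a_p+\frac TP\,\eps\sqrt{2\,(n_i(H)+a_p)}.
\end{equation}

Third, consider the instance with CTRs $\mu^+$ in which agent $i$ has the constant value $1-\eps/2$. By Lemma~\ref{lem:past}, she receives at most $a^+_p$ impressions in period $p$, in expectation. An impression of hers is worth $(\frac12+\eps)(1-\frac\eps2)\ge\frac12+\frac\eps2$, and any other choice is worth at most $\frac12$. So
\begin{equation}\label{eq:c3}
R\ge\frac\eps2\Bigl(T-\sum_pa_p^+\Bigr).
\end{equation}

Sum~\eqref{eq:c2} over $p$ and average over $H$ and $i$. By~\eqref{eq:counts}, \eqref{eq:c1} and the concavity of the square root,
\[
\E\sum_pa^+_p\le\frac T2+\eps T\sqrt{2X}\le\frac{3T}4.
\]
Now~\eqref{eq:c3} gives $R\ge\eps T/8$. If $2X\le1$, then $R\ge T/32\ge k^{1/3}T^{2/3}/32$. Otherwise
\[
\frac{12R^3}k+\frac{2TR^2}{kP}=R^2X\ge\frac{T^2}{2048}.
\]
One of the two terms on the left is $\Omega(T^2)$, so $R=\Omega(k^{1/3}T^{2/3})$ or $R=\Omega(\sqrt{PkT})$. This proves the lower bound.

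\subsection{A matching upper bound}

Known mechanisms attain both terms. For the first, run the mechanism of~\cite{BKS} afresh in each period. For a single bid and horizon $T'$, it is weakly truthful and has regret $\tilde O(\sqrt{kT'})$. A bid then affects only its own period, so the combined mechanism is truthful. Its regret is $P\cdot\tilde O(\sqrt{kT/P})=\tilde O(\sqrt{PkT})$.

For the second, use the two-phase mechanism of~\cite{BSS,DK}. It displays each ad $\lfloor(T/k)^{2/3}\rfloor$ times free of charge. In every later round it holds a second-price auction weighted by the empirical CTRs from the first phase. The weights do not depend on the bids, so this mechanism is truthful. With probability $1-1/T$ all weights are within $\tilde O((k/T)^{1/3})$ of the CTRs, so each phase has regret $\tilde O(k^{1/3}T^{2/3})$. This completes the proof of Theorem~\ref{thm:rebid}.

\section{Open questions}\label{sec:open}

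\xhdr{Bidding once.}
\begin{enumerate}
\item Can a weakly truthful mechanism match the bound $O(\sqrt{kT\log N})$ of EXP4 for every policy class, up to logarithmic factors? We lose powers of $k$ in the size of the cells, in Lemma~\ref{lem:compress}(a), and in the number of tests.
\item Our forecasters enumerate bid profiles. Can the guarantee of Theorem~\ref{thm:main} be obtained in time polynomial in $k$, $N$ and $T$?
\item Lemma~\ref{lem:observed} uses the fact that a click depends only on the ad and its slot. What is the optimal regret for adversarial clicks when ads affect one another, as in cascade models?
\end{enumerate}

\xhdr{Bidding repeatedly.}
\begin{enumerate}
\item Lemma~\ref{lem:past} uses truthfulness for every sequence of future values. What is the cost of rebidding if agents only know the distribution of their future values, and the mechanism does not?
\end{enumerate}

\appendix

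\section{Proof of Lemma~\ref{lem:compress}}\label{app:compress}

Let $x=x(r)$ be the unique minimizer of
\[
\tfrac12\|x-r\|_2^2+d\sum_{i<i'}|x_i-x_{i'}|,
\]
and define $\Delta(r)=r-x(r)$. The optimality conditions say that
\begin{equation}\label{eq:kkt}
\Delta_i(r)=d\sum_{a\ne i}\theta_{ia},
\end{equation}
for some numbers $\theta_{ia}=-\theta_{ai}\in[-1,1]$ with $\theta_{ia}=1$ whenever $x_i>x_a$. Part (a) follows immediately.

For part (b), suppose first that $x_i>x_{i'}$. Then $\theta_{ii'}-\theta_{i'i}=2$, and $\theta_{ia}\ge\theta_{i'a}$ for every other agent $a$. By~\eqref{eq:kkt},
\[
2d\le\Delta_i(r)-\Delta_{i'}(r)<r_i-r_{i'}.
\]
By symmetry, $x_i<x_{i'}$ is impossible when $r_i\ge r_{i'}$. In the remaining case $x_i=x_{i'}$, we have $\Delta_i(r)-\Delta_{i'}(r)=r_i-r_{i'}$. This proves (b).

For part (c), let $x'$ and $\theta'$ correspond to another vector $r'$. Let $A$ be the set of coordinates at which $x-x'$ is largest. For $i\in A$ and $a\notin A$ we have $x_i-x_a>x'_i-x'_a$, so $\theta_{ia}\ge\theta'_{ia}$. Sum~\eqref{eq:kkt} over $i\in A$. The terms with both indices in $A$ cancel, and we obtain $\sum_{i\in A}\bigl(\Delta_i(r)-\Delta_i(r')\bigr)\ge0$. Equivalently,
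\[
\sum_{i\in A}(r_i-r'_i)\ge|A|\,\max_i(x_i-x'_i).
\]
Hence $\max_i(x_i-x'_i)\le\max_i(r_i-r'_i)$. Exchanging the roles of $r$ and $r'$ gives $\min_i(x_i-x'_i)\ge\min_i(r_i-r'_i)$. Therefore $\osc(x-x')\le\osc(r-r')$. \qed

\end{document}
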